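# Oscillatory integrals as residues: a short proof of the Cluckers–Comte–Servi stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers, Comte and Servi proved that the classes $\mathcal C^{\mathcal M,\mathcal F}$ and $\mathcal C^{\mathbb C,\mathcal F}$, built from Fourier and Mellin transforms of power-constructible functions, are stable under parametric integration. We give a short proof of both theorems, with the same control of poles. We write the integral as a limit of truncated integrals, give a formula for that limit, and check the formula by computing one residue.

## 1. Introduction

### Previous results

Work of Lion–Rolin [LR2], Comte–Lion–Rolin [CLR] and Cluckers–Miller [CM] shows that the algebras generated by globally subanalytic functions and their logarithms are stable under parametric integration. Cluckers, Comte, Miller, Rolin and Servi [CCMRS] added oscillatory functions and Fourier transforms. Cluckers, Comte, Rolin and Servi [CCRS] instead added complex powers and Mellin transforms. Cluckers, Comte and Servi combined the two extensions [CCS, Theorems 2.9 and 2.21]. Their results are Theorems 1 and 2 below, and I know of no other proof of them. See [Cl] for a recent survey.

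The functions in question have the form $h(y)=\int g(y,t)e^{it}\,dt$, with parameters. The difficulty is that $h$ can be integrable through cancellation when $g$ is not integrable in $(y,t)$. Fubini's theorem then does not apply.

The proof in [CCS, §§3–6] meets this difficulty by determining the asymptotics of $h$. Starting from subanalytic preparation and the integration theorem of [CCRS], it uses:

- special generators, prepared in both $y$ and $t$;
- a three-case analysis of the growth of the limits of integration;
- inversion of Puiseux-polynomial phases;
- a splitting into strongly integrable and monomial generators;
- a non-compensation theorem for oscillating sums, based on equidistribution modulo 1;
- induction on the number of variables.

### What is new

The proof below has the same two starting points, stated as Facts A and B, and needs none of these six steps. Neither fact involves the kernel $e^{it}$. No result of [CCS] or [CCMRS] is used.

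We first prove stability under limits (Theorem 3). Stability under integration then follows in a few lines, for all variables at once. In [CCS, Theorem 7.11], limits are treated only for $\mathcal C^{\mathbb C,\mathcal F}$, and by means of the splitting.

The argument never has to decide where $h$ is integrable. Accordingly, it does not reprove the further results of [CCS] on the shape of the one-variable integrability locus, on asymptotic expansions or on $L^p$-limits.

### The idea

For $y>0$ let $g(y,t)=y/(\pi(y^2+t^2))$. Then $h(y)=e^{-y}$, although $\int_0^\infty g\,dy=\infty$ for every $t$. For fixed $t\ne0$,
$$\int_0^r g(y,t)\,dy=\tfrac1\pi\log r-\tfrac1\pi\log|t|+O(r^{-2}).$$
Keep only the term that is constant in $r$, namely $-\frac1\pi\log|t|$. Its regularized integral against $e^{it}$ is $1$, which is $\int_0^\infty h$. We show that this recipe works in general, once neighbourhoods of finitely many values of $t$ are treated separately.

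The tools are classical. Regularization by meromorphic continuation goes back to M. Riesz and Gelfand; see also [At]. The operator $\Delta$ below is Euler's transformation of alternating series. The use of the fact that $e^{i(t-\theta)}$ is subanalytic on $|t-\theta|<1$ is taken from [CCMRS] and [CCS].

## 2. Definitions and statements

"Subanalytic" means globally subanalytic, that is, definable in the o-minimal structure $\mathbb R_{\rm an}$. We use basic o-minimality freely [vdD]. The letters $X,Y$ denote subanalytic sets, and $P$ denotes a closed discrete subset of $\mathbb C$. A *strip* is a set $\Sigma=\{s\in\mathbb C:\sigma_1<\Re s<\sigma_2\}$ with $\sigma_1<\sigma_2$ real.

Let $\mathcal C^{\mathbb C}(X)$ be the $\mathbb C$-algebra generated by the functions $f^\alpha$ and $\log f$, where $f>0$ is subanalytic on $X$ and $\alpha\in\mathbb C$. It contains all complex-valued subanalytic functions.

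Let $F=\sum_I\xi_I(s)Z^I$ be a series in $\nu$ variables whose coefficients are meromorphic on $\mathbb C$. It is *strongly convergent with no poles outside $P$* if:

- for $s\notin P$, it converges near $D=[-\frac32,\frac32]^\nu$;
- for each $s_0\in\mathbb C$ there is $m\in\mathbb N$, with $m=0$ if $s_0\notin P$, such that $(s-s_0)^mF$ extends holomorphically near $\{s_0\}\times D$.

The algebra $\mathcal C^{\mathcal M}(X)$ consists of the finite sums of products of functions
$$F(s,\psi(x)),\qquad f(x)^s,\qquad f(x)^\alpha,\qquad \log f(x).\tag{1}$$
Here $F$ is strongly convergent, and $\psi:X\to[-1,1]^\nu$ and $f>0$ are subanalytic. Such a sum $g$ *has no poles outside $P$* if this holds for every series $F$ in it. In that case $g(\cdot,x)$ is holomorphic off $P$. Also $g(s,\cdot)\in\mathcal C^{\mathbb C}(X)$ for each $s\notin P$, because $F(s,\psi(\cdot))$ is subanalytic.

Write
$$\mathfrak f[g]=\int_{\mathbb R}g(\dots,t)\,e^{it}\,dt.$$
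The two classes of [CCS] are the following.

- $\mathcal C^{\mathbb C,\mathcal F}(X)$ consists of the functions $\mathfrak f[g]$, where $g\in\mathcal C^{\mathbb C}(X\times\mathbb R)$ is integrable in $t$ for every $x$.
- $\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$ consists of the functions $\mathfrak f[g]$ on $(\Sigma\setminus P)\times X$, for some $P$, where $g\in\mathcal C^{\mathcal M}(X\times\mathbb R)$ has no poles outside $P$ and is integrable in $t$ for every $(s,x)\in(\Sigma\setminus P)\times X$. We then say that $\mathfrak f[g]$ has no poles outside $P$.

Functions that agree for all $s$ outside a closed discrete set are identified. An *enlargement* of $P$ is a closed discrete set $P'\supseteq P$ such that $P'\setminus P$ lies in a finitely generated additive subgroup of $\mathbb C$ (a "finitely generated $\mathbb Z$-lattice" in [CCS]). An enlargement of an enlargement is again one.

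**Theorem 1** ([CCS, Theorem 2.21 and Proposition 2.20]). *Let $\Sigma$ be a strip.*

*(a) Let $h\in\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X\times\mathbb R^n)$ have no poles outside $P$. There are an enlargement $P'$ of $P$ and $H\in\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$, with no poles outside $P'$, such that*
$$H(s,x)=\int_{\mathbb R^n}h(s,x,y)\,dy$$
*for every $(s,x)\in(\Sigma\setminus P')\times X$ with $h(s,x,\cdot)\in L^1(\mathbb R^n)$.*

*(b) $\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$ is a $\mathbb C$-algebra. It contains $\mathcal C^{\mathcal M}(X)\supseteq\mathcal C^{\mathbb C}(X)$, and it contains $e^{i\theta}$ for every real subanalytic $\theta$.*

*(c) For $n=1$, the conclusion of (a) also holds for the Mellin transform $\int_0^\infty y^{s-1}h\,dy$, and for the Fourier transform $\int_{\mathbb R}e^{-2\pi i\xi y}h\,dy$ with $X\times\mathbb R$ in place of $X$. In each case equality holds wherever $s\in\Sigma\setminus P'$ and the integrand is integrable.*

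*(d) Let $h\in\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$ have no poles outside $P$. There is an enlargement $P'$ such that, for every strip $\Sigma'\supseteq\Sigma$, the function $h$ extends to a member of $\mathcal C^{\mathcal M,\mathcal F}_{\Sigma'}(X)$ with no poles outside $P'$.*

Part (d) is what allows $\mathcal C^{\mathcal M,\mathcal F}$ to be defined as a limit over strips. It is worded in [CCS] with $P'=P$, which must be read with $P$ large enough: the function $\int_0^1t^se^{it}dt$ has no poles in $\Re s>0$, but its continuation has one at $-1$.

**Theorem 2** ([CCS, Theorem 2.9]). *The system $\mathcal C^{\mathbb C,\mathcal F}$ is stable under parametric integration, in the sense of Theorem 1(a) with $s$ omitted. It is the smallest system of $\mathbb C$-algebras with this property that contains all $f^\alpha$ and $e^{i\theta}$, for $f>0$ and $\theta$ real subanalytic and $\alpha\in\mathbb C$. It is also the smallest system of $\mathbb C$-algebras that contains $\mathcal C^{\mathbb C}$ and is stable under the parametric Fourier transform and under right composition with subanalytic maps.*

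Both follow from the next result.

**Theorem 3.** *Let $K\in\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X\times\mathbb R)$ have no poles outside $P$. There are an enlargement $P'$ and $H\in\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$, with no poles outside $P'$, such that*
$$H(s,x)=\lim_{r\to+\infty}K(s,x,r)$$
*for every $(s,x)\in(\Sigma\setminus P')\times X$ at which the limit exists in $\mathbb C$.*

### The two quoted results

The first is the subanalytic preparation theorem [Pa, LR1, Mi]. We need it only on cells that are unbounded above, where the centre is $0$.

**Fact A.** *Let $f:X\times\mathbb R\to\mathbb R$ be subanalytic. There is a finite subanalytic partition of $X$ such that, on each piece $X'$,*
$$f(x,r)=f_0(x)\,r^q\,U\big(v(x),(a(x)/r)^{1/d}\big)\qquad(r>a(x)).$$
*Here $q\in\mathbb Q$, $d\ge1$ is an integer, $f_0$ and $a\ge1$ are subanalytic, $v$ is a bounded subanalytic map, and $U$ is analytic and positive near $\overline{v(X')}\times[0,1]$.*

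**Fact B** ([CCRS, Theorems 2.16 and 2.4]). *Let $g\in\mathcal C^{\mathcal M}(X\times\mathbb R^n)$ have no poles outside $P$. There are an enlargement $P'$ and $G\in\mathcal C^{\mathcal M}(X)$, with no poles outside $P'$, such that $G(s,x)=\int g(s,x,y)\,dy$ whenever $s\notin P'$ and $g(s,x,\cdot)\in L^1$. The same holds for $\mathcal C^{\mathbb C}$, with $s$ omitted.*

### Conventions

Fix a strip $\Sigma$. All functions have no poles outside $P$. We enlarge $P$ finitely many times without renaming it, in particular when we apply Fact B.

We write $u\lesssim v$ if $|u|\le C(s)v$, where $C$ is locally bounded on $\Sigma\setminus P$ and independent of the real variables. A *majorant* is a subanalytic function with values in $[1,\infty)$. Every $g\in\mathcal C^{\mathcal M}(X)$ satisfies
$$g\lesssim b\quad\text{for some majorant }b.\tag{2}$$
Indeed, $F(s,\psi)\lesssim1$. So $b$ can be taken to be a large power of $\prod(f+1/f)$, the product being over the functions $f$ occurring in $g$. Only the power depends on $\Sigma$.

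By definition, the spaces $\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$ are $\mathcal C^{\mathcal M}(X)$-modules and are stable under right composition with subanalytic maps. For real subanalytic $\theta(x)$ we have
$$e^{i\theta}\,\mathfrak f[g]=\mathfrak f[g(\dots,t-\theta)],\qquad e^{i\theta}=\mathfrak f\big[\tfrac12\mathbf 1_{|t-\theta|\le\pi/2}\big].\tag{3}$$
So these spaces contain $e^{i\theta}$ and $\mathcal C^{\mathcal M}(X)$, and are stable under multiplication by $e^{i\theta}$.

## 3. Dominated kernels

**Lemma 1 (expansion at infinity).** *Let $g\in\mathcal C^{\mathcal M}(X\times\mathbb R)$. There are a majorant $a$ and a finite sum*
$$p(s,x,r)=\sum_jc_j(s,x)\,r^{\lambda_j(s)}(\log r)^{\mu_j}\tag{4}$$
*such that $g-p\lesssim a(x)r^{-2}$ for $r\ge a(x)$. Here $c_j\in\mathcal C^{\mathcal M}(X)$ has no poles outside $P$, $\mu_j\in\mathbb N$, and $\lambda_j(s)=q_js+\eta_j$ with $q_j\in\mathbb Q$ and $\eta_j\in\mathbb C$.*

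*Proof.* Call a function *expandable* if the conclusion holds with $r^{-N}$ in place of $r^{-2}$, for every $N$. Each $\Re\lambda_j$ is bounded on $\Sigma$. So by (2), an expandable function is $\lesssim b(x)r^M$ for $r\ge b(x)$, for some majorant $b$ and some $M$. Hence expansions can be multiplied, and the expandable functions form an algebra. Expansions can also be glued along a finite subanalytic partition of $X$, using indicator functions. It therefore suffices to treat each function in (1), piecewise in $x$.

A subanalytic function is expandable, by Fact A and Taylor's formula for $U$ in its last variable. Fact A also lets us write a positive $f$ and a bounded $\psi$, piecewise, as
$$f=f_1(x)r^q(1+\varepsilon),\qquad \psi=\psi_\infty(x)+\varepsilon'.$$
Here all functions are subanalytic, $f_1>0$, and $|\varepsilon|,|\varepsilon'|\le\frac12(a(x)/r)^\delta$ for $r\ge a(x)$, for some majorant $a$ and rational $\delta>0$.

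The functions $(f_1r^q)^s$, $(f_1r^q)^\alpha$ and $\log(f_1r^q)$ already have the form (4). By Taylor's formula, for every $m$, each of
$$(1+\varepsilon)^s,\qquad(1+\varepsilon)^\alpha,\qquad\log(1+\varepsilon),\qquad F(s,\psi_\infty+\varepsilon')$$
is a polynomial in $\varepsilon$ or $\varepsilon'$, up to an error $\lesssim(a(x)/r)^{m\delta}$. The coefficients are polynomials in $s$ or functions $\partial_Z^IF(s,\psi_\infty(x))/I!$. They lie in $\mathcal C^{\mathcal M}(X)$ and have no poles outside $P$. Since $\varepsilon$ and the components of $\varepsilon'$ are expandable, so are these four functions. ∎

Call $g\in\mathcal C^{\mathcal M}(X\times\mathbb R)$ *dominated* on $\Sigma$ if
$$g(s,x,t)\lesssim\frac{\rho(x)}{1+t^2}$$
for some majorant $\rho$. Define
$$\Delta g(t)=\tfrac12\big(g(t)-g(t+\pi)\big).$$
This operator preserves $\mathcal C^{\mathcal M}$ and $\mathcal C^{\mathbb C}$. Since $e^{-i\pi}=-1$,
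$$\mathfrak f[\Delta g]=\mathfrak f[g]\qquad\text{for }g\in L^1(\mathbb R).\tag{5}$$

**Lemma 2 (differences).** *Let $g\in\mathcal C^{\mathcal M}(X\times\mathbb R)$. Suppose $g\lesssim\beta$, where $\beta\ge0$ is subanalytic and each $\beta(x,\cdot)$ is locally bounded on $\mathbb R$. Then $\Delta^Ng$ is dominated on $\Sigma$ for all large $N$.*

*Proof.* Apply Lemma 1 in the variable $t$. For smooth $u$,
$$|\Delta^Nu(t)|\le(\pi/2)^N\sup_{[t,\,t+N\pi]}|u^{(N)}|.$$
Hence $\Delta^N\big(t^{\lambda_j(s)}(\log t)^{\mu_j}\big)\lesssim t^{-2}$ for $t\ge1$, once $N\ge3+\sup_\Sigma\Re\lambda_j$. The bound on the remainder $g-p$ is preserved by $\Delta^N$. Argue likewise as $t\to-\infty$, and apply (2) to the coefficients. This gives a majorant $a$ with
$$\Delta^Ng\lesssim a(x)t^{-2}\qquad(|t|\ge a(x)).$$
For $|t|\le a(x)$ we have $\Delta^Ng\lesssim\sup\{\beta(x,u):|u|\le a(x)+N\pi\}$. This supremum is finite and subanalytic in $x$. ∎

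**Lemma 3 (excision).** *Let $b$ be a majorant on $X\times\mathbb R$. There is a subanalytic set $V\subseteq X\times\mathbb R$ such that $\mathbf 1_Vb$ is locally bounded in $t$ for each $x$, and*
$$e^{it}=\mathbf 1_V(x,t)e^{it}+\sum_le^{i\theta_l(x)}w_l(x,t).\tag{6}$$
*Here the sum is finite, the $\theta_l$ are real subanalytic, and the $w_l$ are complex-valued subanalytic with $|w_l|\le1$.*

*Proof.* By cell decomposition, there are finitely many subanalytic $\theta_l:X\to\mathbb R$ such that $b(x,\cdot)$ is continuous away from the points $\theta_l(x)$. Put
$$V=\{(x,t):|t-\theta_l(x)|\ge1\text{ for all }l\}.$$
Each fibre $V_x$ is closed and $b(x,\cdot)$ is continuous on it. This gives the local boundedness.

Let $W_l$ be the set on which $l$ is the least index with $|t-\theta_l(x)|<1$, and put $w_l=\mathbf 1_{W_l}e^{i(t-\theta_l(x))}$. This function is subanalytic because $e^{iu}$ is subanalytic on $[-1,1]$. ∎

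**Lemma 4 (dominated kernels).** *Let $h\in\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$. After enlarging $P$, the following holds for every strip $\Sigma'\supseteq\Sigma$. There is $g'\in\mathcal C^{\mathcal M}(X\times\mathbb R)$, dominated on $\Sigma'$, such that $h=\mathfrak f[g']$ on $(\Sigma\setminus P)\times X$.*

*Proof.* Write $h=\mathfrak f[g]$. Choose a majorant $b$ with $g\lesssim b$ on $\Sigma'$, and apply Lemma 3. Changing $\Sigma'$ only replaces $b$ by a power, so $V$, $\theta_l$ and $w_l$ can be chosen independently of $\Sigma'$.

Fact B gives $g_l\in\mathcal C^{\mathcal M}(X)$ with $g_l=\int w_lg\,dt$ on $(\Sigma\setminus P)\times X$. Put
$$g'=\Delta^N(\mathbf 1_Vg)+\tfrac12\sum_lg_l(s,x)\,\mathbf 1_{|t-\theta_l(x)|\le\pi/2}.$$
Then $\mathfrak f[g']=h$, by (3), (5) and (6). For large $N$, the first term is dominated on $\Sigma'$ by Lemma 2. The other terms are dominated by (2), since $|t|\le|\theta_l(x)|+2$ on their supports. ∎

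## 4. Proof of Theorem 3

For a measurable function $u(r)$ on $[1,\infty)$ with $|u|\le Cr^M$, write
$$\widehat u(z)=\int_1^\infty u(r)\,r^{-z-1}\,dr\qquad(\Re z>M).$$
We construct $H$ and show that it is the residue at $z=0$ of a continuation of $\widehat K$. We then show that this residue is $\lim K$ whenever the limit exists.

### Step 1. Constant terms are residues

Let $k\in\mathcal C^{\mathcal M}(Y\times\mathbb R)$ satisfy $k\lesssim r^M$ for $r\ge1$. By Lemma 1 and (2), there is a majorant $b$ on $Y$ such that, for all $r\ge1$,
$$k=\sum_jc_j(s,y)\,r^{\lambda_j(s)}(\log r)^{\mu_j}+R,\qquad c_j\lesssim b(y),\qquad R\lesssim b(y)r^{-2}.\tag{7}$$
Lemma 1 gives the bound on $R$ for $r\ge a(y)$. For $1\le r\le a(y)$, both $k$ and the sum are $\lesssim$ a majorant depending only on $y$, so it suffices to increase $b$.

Let the *constant term* $k^\circ\in\mathcal C^{\mathcal M}(Y)$ be the sum of those $c_j$ for which $\lambda_j\equiv0$ and $\mu_j=0$. Add to $P$ the finitely many zeros of the $\lambda_j$ that are not identically zero. For $s\in\Sigma\setminus P$ and large $\Re z$, integrating (7) gives
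$$\widehat k(s,y,z)=\sum_j\frac{\mu_j!\,c_j(s,y)}{(z-\lambda_j(s))^{\mu_j+1}}+\widehat R(s,y,z).\tag{8}$$
On $\Re z>-1$, the last term is holomorphic and bounded by $C(s)b(y)$. So (8) continues $\widehat k$ meromorphically to this half-plane, and
$$\operatorname{Res}_{z=0}\widehat k(s,y,z)=k^\circ(s,y).\tag{9}$$

### Step 2. The formula for $H$

By Lemma 4, $K=\mathfrak f[k]$ with $k(s,x,r,t)\lesssim\rho(x,r)/(1+t^2)$. By Fact A, there is an integer $M\ge1$ such that, for each $x$, we have $\rho(x,r)\le r^M$ for all large $r$. Multiplying $k$ by the indicator of $\{\rho\le r^M\}$ therefore affects neither the existence nor the value of the limit. So we may assume
$$k\lesssim\frac{r^M}{1+t^2}\qquad(r\ge1).\tag{10}$$

Apply Step 1 to $k$ with $y=(x,t)$. This gives a majorant $b(x,t)$ and a constant term $k^\circ(s,x,t)\lesssim b(x,t)$. Apply Lemma 3 to $b$. The resulting $V$, $\theta_l$ and $w_l$ depend on neither $s$ nor $r$. By (6),
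$$K=\mathfrak f[\mathbf 1_Vk]+\sum_le^{i\theta_l(x)}k_l,\qquad k_l(s,x,r)=\int_{\mathbb R}w_lk\,dt.\tag{11}$$
By Fact B, $k_l\in\mathcal C^{\mathcal M}(X\times\mathbb R)$. By (10), $k_l\lesssim r^M$ for $r\ge1$. So Step 1 also gives constant terms $k_l^\circ(s,x)$.

By Lemma 2, choose $N$ such that $\Delta^N(\mathbf 1_Vk^\circ)$ is dominated. Define
$$H=\mathfrak f\big[\Delta^N(\mathbf 1_Vk^\circ)\big]+\sum_le^{i\theta_l}\,k_l^\circ.\tag{12}$$
Then $H\in\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$, with no poles outside $P$. The set $P$ will not be enlarged again.

### Step 3. $H$ is the residue of $\widehat K$

Fix $(s,x)\in(\Sigma\setminus P)\times X$ and drop both from the notation. Since $H$ is already defined, nothing from here on needs to be uniform in $(s,x)$.

Let $S$ be the strip $-1<\Re z<M+1$. Using the continuation (8), put
$$G(z,t)=\mathbf 1_V(t)\,\widehat k(t,z)\qquad(z\in S).$$

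Because $s$ is fixed, $k$ belongs to $\mathcal C^{\mathbb C}(\mathbb R^2)$ as a function of $(t,r)$. Hence
$$\mathbf 1_V(t)\,\mathbf 1_{r\ge1}\,k\,r^{-z-1}$$
belongs to $\mathcal C^{\mathcal M}(\mathbb R^2)$, *with $z$ as the complex variable*. It is integrable in $r$ when $\Re z>M$.

By Fact B, its integral there is given by a member of $\mathcal C^{\mathcal M}(\mathbb R)$ with no poles outside some closed discrete set $Q$. Add the points $\lambda_j(s)$ to $Q$. By the identity theorem in $z$, applied for each $t$, this member equals $G$ on all of $(S\setminus Q)\times\mathbb R$.

By (8), we have $|G(z,t)|\le C(z)\mathbf 1_V(t)b(t)$, with $C$ locally bounded on $S\setminus Q$. So Lemma 2 applies, with $X$ a point and $(z,S,Q)$ in place of $(s,\Sigma,P)$. It gives $N'\ge N$ such that
$$|\Delta^{N'}G(z,t)|\le\frac{C'(z)}{1+t^2},$$
with $C'$ locally bounded on $S\setminus Q$. Therefore
$$J(z)=\mathfrak f\big[\Delta^{N'}G(z,\cdot)\big]$$
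is holomorphic on $S\setminus Q$.

Let $z_0\in S$ and $m\in\mathbb N$. The same bound justifies Fubini's theorem on a small circle about $z_0$, which gives
$$\operatorname{Res}_{z=z_0}(z-z_0)^mJ(z)=\mathfrak f\Big[\Delta^{N'}\operatorname{Res}_{z=z_0}(z-z_0)^mG(z,\cdot)\Big].$$
By (8), the right side vanishes when $m$ exceeds all the $\mu_j$. So $J$ is meromorphic on $S$. Taking $z_0=0$ and $m=0$, and using (9) and (5), we get
$$\operatorname{Res}_{z=0}J=\mathfrak f\big[\Delta^{N'}(\mathbf 1_Vk^\circ)\big]=\mathfrak f\big[\Delta^N(\mathbf 1_Vk^\circ)\big].\tag{13}$$

Now let $M<\Re z<M+1$ with $z\notin Q$. By (10), the function $k\,r^{-z-1}$ is integrable in $(t,r)\in\mathbb R\times[1,\infty)$. So (5) and Fubini's theorem give
$$J(z)=\mathfrak f[G(z,\cdot)]=\int_1^\infty\mathfrak f[\mathbf 1_Vk](r)\,r^{-z-1}\,dr.$$
By (11), the function $J+\sum_le^{i\theta_l}\widehat{k_l}$ is thus a meromorphic continuation of $\widehat K$ to $S$. By (9), (12) and (13), its residue at $0$ is $H$.

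### Step 4. The residue is the limit

Suppose $K(r)\to L\in\mathbb C$ as $r\to+\infty$. Together with (10), this shows that $K$ is bounded on $[1,\infty)$. The integral $\widehat K(z)$ therefore converges and is holomorphic for $\Re z>0$. On $0<\Re z<M+1$ it agrees with the continuation from Step 3.

For real $z\downarrow0$, dominated convergence gives
$$z\widehat K(z)=\int_0^\infty K(e^{v/z})\,e^{-v}\,dv\longrightarrow L.$$
A function meromorphic at $0$ with this property has at most a simple pole there, with residue $L$. Hence $L=H$. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.**

(a) By Lemma 4, $h=\mathfrak f[g]$ with $g\lesssim\rho(x,y)/(1+t^2)$. The sets
$$E_{x,r}=\{y\in\mathbb R^n:|y|+\rho(x,y)\le r\}$$
form a subanalytic family. Each is bounded, and they increase to $\mathbb R^n$ as $r\to+\infty$.

For $y\in E_{x,r}$ we have $g\lesssim r/(1+t^2)$. So $g$ is integrable over $E_{x,r}$ for each $t$, and is also integrable over $E_{x,r}\times\mathbb R$. By Fact B, the function
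$$k(s,x,r,t)=\int_{E_{x,r}}g(s,x,y,t)\,dy\qquad(s\in\Sigma\setminus P)$$
is given by a member of $\mathcal C^{\mathcal M}(X\times\mathbb R^2)$. By Fubini's theorem,
$$K(s,x,r):=\int_{E_{x,r}}h(s,x,y)\,dy=\mathfrak f[k]$$
belongs to $\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X\times\mathbb R)$. Whenever $h(s,x,\cdot)\in L^1$, we have $K(s,x,r)\to\int_{\mathbb R^n}h(s,x,y)\,dy$. Theorem 3 now gives $P'$ and $H$.

(b) By the remarks around (3), only closure under products remains. If $h_2=\mathfrak f[g_2]$, then
$$h_1h_2=\int_{\mathbb R}h_1(s,x)\,g_2(s,x,y)\,e^{iy}\,dy.$$
By the same remarks, the integrand belongs to $\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X\times\mathbb R)$. It is integrable in $y$ for every $(s,x)\in(\Sigma\setminus P)\times X$. Apply (a).

(c) Likewise, $\mathbf 1_{y>0}\,y^{s-1}h$ and $e^{-2\pi i\xi y}h$ belong to the class. Apply (a).

(d) This is contained in Lemma 4. A dominated kernel gives a function holomorphic in $s$ off $P$, so the extension is also unique. ∎

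**Proof of Theorem 2.** Run the same argument with kernels in $\mathcal C^{\mathbb C}$ and $P=\emptyset$. In Lemma 1 the factors $F(s,\psi)$ and $f^s$ do not occur, so the $\lambda_j$ are constants and the $c_j$ lie in $\mathcal C^{\mathbb C}$. Use the $\mathcal C^{\mathbb C}$ form of Fact B in Lemma 4, in Step 2 and in the proof of Theorem 1(a). Steps 3 and 4 only verify formula (12), and are unchanged.

Thus $\mathcal C^{\mathbb C,\mathcal F}$ is a system of $\mathbb C$-algebras containing $\mathcal C^{\mathbb C}$ and all $e^{i\theta}$. It is stable under parametric integration, Fourier transforms and right composition with subanalytic maps.

Conversely, let $\mathcal D$ be a system of $\mathbb C$-algebras that contains all $f^\alpha$ and $e^{i\theta}$ and is stable under parametric integration. It contains every real subanalytic function, as a difference of two positive ones. It therefore contains
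$$\log f=\int_{\mathbb R}\big(\mathbf 1_{1<t<f}-\mathbf 1_{f<t<1}\big)\frac{dt}{t},$$
and hence all of $\mathcal C^{\mathbb C}$. So it contains $ge^{it}$ and $\mathfrak f[g]$ for every $g\in\mathcal C^{\mathbb C}(X\times\mathbb R)$ that is integrable in $t$. This proves the first minimality statement.

The second holds because $\mathfrak f[g]$ is the parametric Fourier transform of $g$ composed with the subanalytic map $x\mapsto(x,-1/(2\pi))$. ∎
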